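\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hV}{\hat{\mathbf{V}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\rel}[1]{{}^{#1}\!\mathcal{A}_{\parallel}}
\newcommand{\Der}{\mathcal{D}er}
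\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Smoothing degenerate Calabi-Yau varieties]{Smoothing degenerate Calabi-Yau varieties without Hodge-theoretic assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Ma proved that smoothings of a degenerate Calabi-Yau variety $X$ with compatible local models are unobstructed, assuming Hodge-to-de Rham degeneracy and a local Poincar\'e lemma. We remove both assumptions when $X$ is a proper scheme and the local models have smooth general fiber. The models need not be toric. It suffices that their log vector fields commute with base change and that $X$ is semi-log canonical outside a finite set. The last condition is unnecessary for surfaces, and for projective threefolds with $H^1(X,\cO_X)=0$. In the abstract setting of almost dgBV algebras, we replace the local assumption by a necessary and sufficient condition of finite order, which is vacuous when the residue of the Gauss-Manin connection is non-resonant. A nodal quintic shows that neither this condition nor base change can be omitted.
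\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Suppose that a singular Calabi-Yau variety $X$ is covered by open sets, each of which comes with a smoothing, and that these smoothings are isomorphic on overlaps. One would like to glue them. This was done for normal crossing varieties by Friedman \cite{Fr83} and Kawamata-Namikawa \cite{KN}, and for toric degenerations by Gross-Siebert \cite{GS}. Chan, Leung and Ma \cite{CLM} found a common framework for these results. They attach to the local data an almost dgBV algebra $PV^{*,*}(X)$, and they prove \cite[Theorems 1.2 and 5.6]{CLM} that its Maurer-Cartan equation, and hence the smoothing problem, is unobstructed under two assumptions:
\begin{itemize}
\item[(H)] the Hodge-to-de Rham spectral sequence of the log de Rham complex of $X$ degenerates at $E_1$ \cite[Assumption 5.4]{CLM};
\item[(L)] a Poincar\'e lemma holds on the local thickenings of all orders \cite[Assumption 4.15]{CLM}.
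\end{itemize}
The purpose of (L) is to make the Hodge bundle free. In their geometric applications the log polyvector fields are direct images from the log smooth locus. The algebra $PV^{*,*}(X)$ is then defined only if these direct images commute with base change.

Felten, Filip and Ruddat \cite{FFR} established base change, (H) and (L) for toroidal local models. Smoothness of the whole deformation functor was proved by Felten-Petracci \cite{FP} in the log smooth case and by Felten \cite{Fe} in the toroidal case. The abstract theorems of \cite{Fe} again take degeneracy and freeness as hypotheses. The introduction of \cite{FFR} indicates that base change should be the point to verify for other local models, but the proofs of (H) and (L) given there rest on toric computations. Recently Felten and Zach \cite{FZ} gave a computational test of degeneracy and freeness for a given projective family. They found many non-toroidal examples among surfaces, and none among threefolds.

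In this paper we show that base change is enough for geometric smoothings, under a mild condition on the singularities. We also determine exactly what has to replace (L) in the abstract theorem.

\subsection{Main results}

We fix a sharp toric monoid $Q$ and put $R=\C[Q]$, $\hat R=\C[[Q]]$ and $S=\Spec R$.

\subsubsection{Unobstructedness of geometric smoothings (\S\ref{sec:local} \& \S\ref{sec:global})}\label{sec:setup}

Let $X$ be a proper, connected, reduced Gorenstein scheme of dimension $d\geq 1$ over $\C$. We assume that $X$ has normal crossings in codimension one and that $\omega_X$ is generated by a global section $\omega_0$.

A \emph{local model} is a flat morphism $\bV\to S$ of affine schemes of finite type which is smooth over the dense torus. We write $V$ for its central fiber and $\Theta_{\bV/S}$ for the sheaf of $R$-linear derivations of $\cO_{\bV}$. The model has the \emph{base change property} if $\Theta_{\bV/S}$ is flat over $S$ along $V$, and $\Theta_{\bV/S}|_V$ injects into $\Der(\cO_V)$ and satisfies Serre's condition $S_2$. Remark \ref{rem:dictionary} translates this into the language of log geometry.

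A \emph{system of local smoothings} of $X$ consists of an affine open cover $\{V_\alpha\}$ and flat formal deformations $\hV_\alpha$ of $V_\alpha$ over $\hat R$. We require that these are isomorphic, as deformations, on each overlap $V_{\alpha\beta}$, and that each is \'etale locally the completion of a local model. No cocycle condition is imposed. The functor $\Def$ classifies gluings of these deformations over Artinian $\hat R$-algebras, and $\Def^\omega$ classifies gluings together with a volume form lifting $\omega_0$ (Definition \ref{def:functor}).

Let $P\subset X$ be the locus where $X$ is not semi-log canonical. When $Q=\N$, one may instead take for $P$ the smaller locus where the total spaces of the local models fail to have rational singularities.

\begin{theorem}[= Theorem \ref{thm:global}]\label{thm:A}
Let $X$ carry a system of local smoothings whose local models have the base change property. Suppose that either
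\begin{enumerate}
\item[(i)] $P$ is finite, or
\item[(ii)] $\dim P=1$, $X$ is projective and $H^1(X,\cO_X)=0$.
\end{enumerate}
Then $\Def$ and $\Def^\omega$ are smooth over $\hat R$. In particular, the local smoothings glue to a formal deformation of $X$ over $\Spf\hat R$ with trivial dualizing sheaf, and $X$ is smoothable.
\end{theorem}

Neither (H) nor (L) is assumed. Since $P$ has codimension at least two, we obtain:

\begin{corollary}
The conclusion of Theorem \ref{thm:A} holds with no condition on $P$ if $X$ is a surface, or a projective threefold with $H^1(X,\cO_X)=0$.
\end{corollary}

We do not know whether the condition on $P$ can be dropped in the remaining cases. The results of \cite{FFR,Fe} also allow horizontal divisors and singular general fibers, and those of \cite{FZ} allow some failure of base change. Theorem \ref{thm:A} does not treat these situations.

The proof does not use the de Rham complex of $X$. Functorial resolutions of the local smoothings have central fibers which glue to a log smooth scheme $Y$. This scheme is in general neither reduced nor Calabi-Yau, but its Hodge theory is understood. We show that the obstruction class, contracted with the volume form, vanishes on $Y$. The base change property then implies that it already vanishes on $X$.

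\subsubsection{The extended Maurer-Cartan equation (\S\ref{sec:abstract})}

Now take arbitrary deformation data in the sense of \cite[\S2]{CLM}. Let $\rel{k}$ be the $k^{\text{th}}$-order relative de Rham complex, and let $\Lambda^j\subset Q^{gp}\otimes\C$ be the joint spectrum of the residues of the Gauss-Manin connection on $H^j(\rel{0})$. We call $m\in Q\setminus\{0\}$ a \emph{resonance} if $m\in\Lambda^j-\Lambda^{j+1}$ for some $j$. There are finitely many resonances. Let $\m\subset R$ be the maximal monomial ideal, and let $k_0\geq0$ be the least integer such that $q^m\notin\m^{k_0+1}$ for every resonance $m$.

\begin{theorem}[= Theorem \ref{thm:abstract}]\label{thm:B}
Under \textup{(H)}, the extended Maurer-Cartan equation is unobstructed if and only if the map $H^*(\rel{k_0})\to H^*(\rel{0})$ is surjective. In particular, \textup{(H)} alone suffices when there is no resonance.
\end{theorem}

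This contains \cite[Theorem 5.6]{CLM}, where (L) serves to prove the same surjectivity for all orders. The absence of resonances is a condition on the $0^{\text{th}}$-order data only. It holds, for instance, when the residues are nilpotent.

\subsubsection{Examples (\S\ref{sec:examples})}

Cones over the quintic del Pezzo surface give non-toroidal examples of Theorem \ref{thm:A} in every dimension $d\geq2$, including examples in which the log de Rham complex violates (L). In the other direction, a nodal quintic threefold carries deformation data which satisfy (H), but for which the Maurer-Cartan equation has no solution even to first order. Thus (L) cannot simply be deleted from the abstract theorem, and base change cannot be deleted from Theorem \ref{thm:A}.

\subsubsection{Sources of the method}

The deduction of freeness from a residue goes back to Katz \cite{Katz} and Steenbrink \cite{St}. The principle that obstructions annihilate cohomology classes is classical; see \cite{Bl,Ma}. Our twisted \v{C}ech complex is an elementary version of the total de Rham complex of \cite[\S4.1]{CLM}. For isolated singularities, vector fields were compared with $(d-1)$-forms on a resolution in \cite{NS,FL}, and the obstruction in the nodal example is Friedman's \cite{Fr86}.

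\section*{Notation Summary}

\begin{notation}
We write $\bK=Q^{gp}$ and ${}^kR=R/\m^{k+1}$, and $(m,n)$ for the pairing of $\bK_\C$ with its dual. A subscript $0$ on a complex or a sheaf denotes reduction modulo $\m$. For $Q=\N$ we have $R=\C[q]$. An \emph{arc} is a homomorphism $R\to\C[q]$, $q^m\mapsto q^{(m,n)}$, where $n\in\bK^\vee$ is positive on $Q\setminus\{0\}$. Artinian algebras are local with residue field $\C$. A functor on Artinian $\hat R$-algebras is \emph{smooth over $\hat R$} if it takes surjections to surjections.
\end{notation}

\section{Residues and the abstract unobstructedness theorem}\label{sec:abstract}

\subsection{Complexes with a connection}\label{sec:connection}

Fix $n\in\bK_\C^\vee$; for $Q=\N$ we take $n=1$. A \emph{connection} on a complex $C$ of $R$-modules is a $\C$-linear chain map $\nabla:C\to C$ such that
$$
\nabla(q^mc)=q^m\big(\nabla c+(m,n)c\big).
$$
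Connections arise from exact sequences of complexes
\begin{equation}\label{eqn:GM}
0\to\bK\otimes C[-1]\to\widetilde C\to C\to0
\end{equation}
with $R$-linear maps, in which the differential of $\widetilde C$ satisfies $D(q^mc)=q^m(Dc+d\log q^m\wedge c)$. If $\sigma:C\to\widetilde C$ is an $R$-linear section of graded modules, then $D\sigma-\sigma D$ takes values in $\bK\otimes C$, and its pairing with $n$ is a connection. On cohomology this is the connecting homomorphism of \eqref{eqn:GM}, which does not depend on $\sigma$.

We say that a complex $C$ of free ${}^kR$-modules is \emph{split} if $H^*(C)\to H^*(C_0)$ is surjective. In that case, cocycles lifting a basis define a chain map $H^*(C_0)\otimes{}^kR\to C$. By induction on the length, it gives isomorphisms
\begin{equation}\label{eqn:split}
H^*(C_0)\otimes_\C M\cong H^*(C\otimes_{{}^kR}M),
\end{equation}
natural in the finitely generated ${}^kR$-module $M$. In particular $H^*(C)$ is free.

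\begin{lemma}\label{lem:resonance}
Let $k\geq1$, and let $C$ be a complex of free ${}^kR$-modules with a connection. Suppose that $H^*(C_0)$ is finite-dimensional and that $C/\m^kC$ is split. Suppose also that $(m,n)\neq a-b$ whenever $q^m\in\m^k\setminus\m^{k+1}$ and $a,b$ are eigenvalues of $\nabla$ on $H^j(C_0)$ and $H^{j+1}(C_0)$ respectively. Then $C$ is split.
\end{lemma}

\begin{proof}
Let $x\in H^j(C_0)$ lie in the generalized eigenspace for $a$. It lifts to an element $x'$ of the generalized eigenspace for $a$ in the finite-dimensional space $H^j(C/\m^kC)$. The connecting map
$$
H^j(C/\m^kC)\to H^{j+1}(\m^kC)=\bigoplus_{q^m\in\m^k\setminus\m^{k+1}}q^mH^{j+1}(C_0)
$$
commutes with $\nabla$. The eigenvalues on its target have the form $b+(m,n)$, so they differ from $a$. Hence $x'$ maps to zero and lifts to $H^j(C)$.
\end{proof}

\subsection{Solving the extended Maurer-Cartan equation}

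We recall what we need from \cite[\S\S4.1--4.3 and 5.1]{CLM}; none of it depends on (H) or (L). The almost dgBV algebra $(PV,\bar\partial,\Delta,\wedge)$ comes with elements $\mathfrak l\in PV^{-1,2}$ and $\mathfrak y\in PV^{0,1}$ which vanish modulo $\m$. Over a graded-commutative Artinian $\hat R$-algebra $A$, the extended Maurer-Cartan equation is
\begin{equation}\label{eqn:MC}
\mathrm{MC}(\varphi):=(\bar\partial+t\Delta)\varphi+\tfrac12[\varphi,\varphi]+\mathfrak l+t\mathfrak y=0,
\qquad\varphi\in(PV\otimes\mathfrak m_A)^0[[t]].
\end{equation}
We call it \emph{unobstructed} if solutions lift along every surjection $A'\to A$. The operator $\mathbf d_t=\bar\partial+t\Delta+t^{-1}(\mathfrak l+t\mathfrak y)\wedge$ has square zero, and
$$
t\,\mathbf d_t(e^{\varphi/t})=\mathrm{MC}(\varphi)\wedge e^{\varphi/t}.
$$
After adjoining $t^{1/2}$, a rescaling conjugates $\mathbf d_t$ to $t^{1/2}\mathbf d_1$. Up to a shift, $({}^kPV,\mathbf d_1)$ is isomorphic to $\rel{k}$. The latter is a complex of free ${}^kR$-modules and sits in a sequence \eqref{eqn:GM}. The resulting operators on $H^*(\rel{0})$ are the \emph{residues}, and they commute with each other. Finally, (H) says that $H^*({}^0PV[[t]],\bar\partial+t\Delta)$ is free over $\C[[t]]$.

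\begin{theorem}\label{thm:abstract}
Under \textup{(H)}, the following are equivalent:
\begin{enumerate}
\item equation \eqref{eqn:MC} is unobstructed;
\item $\rel{k}$ is split for every $k$;
\item $\rel{k_0}$ is split.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3). Assume (3). Then $\rel{k}$ is split for $k\leq k_0$. For $k>k_0$, none of the finitely many $m$ with $q^m\in\m^k\setminus\m^{k+1}$ is a resonance. So a general $n$ satisfies $(m,n)\neq(\lambda-\mu,n)$ for all such $m$, all $j$ and all $\lambda\in\Lambda^j$, $\mu\in\Lambda^{j+1}$. Now (2) follows from Lemma \ref{lem:resonance} by induction.

That (2) implies (1) is the argument of \cite{KKP,Ter,CLM,Fe}, which we repeat. We may assume that the kernel $I$ of $A'\to A$ is killed by $\mathfrak m_{A'}$. Let $\varphi'$ be any lift of a solution over $A$. Then $\mathrm{MC}(\varphi')=t\,\mathbf d_t(e^{\varphi'/t})$ is a cocycle of ${}^0PV[[t]]\otimes I$ which is exact in $(PV\otimes A')((t))$. By \eqref{eqn:split} and the rescaling, it is exact in ${}^0PV((t))\otimes I$. By (H) it is exact in ${}^0PV[[t]]\otimes I$. Subtracting a primitive from $\varphi'$ gives a solution over $A'$.

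Finally assume (1). Let $a\in{}^0PV[[t]]$ be a homogeneous cocycle, and let $\epsilon$ have degree $-|a|$ and square zero. The solution $\epsilon a$ over $\C[\epsilon]$ lifts to a solution $\varphi_0+\epsilon\varphi_1$ over ${}^kR[\epsilon]$. Then $\varphi_1e^{\varphi_0/t}$ is a $\mathbf d_t$-cocycle lifting $a$. Thus $H^*({}^kPV((t)))\to H^*({}^0PV((t)))$ is surjective, and (2) follows by rescaling.
\end{proof}

\begin{remark}\label{rem:nilpotent}
Let $Q=\N$, and let ${}^0\cK$ and ${}^0\cK_\parallel$ be the total and the relative log de Rham complex of $X$. For a Stein open set $U$, condition (L) requires the kernel of the surjection ${}^0\cK(U)[u]\to{}^0\cK_\parallel(U)$, $u\mapsto0$, to be acyclic, where $du=d\log q$. Every cohomology class of ${}^0\cK_\parallel(U)$ then lifts to a polynomial cocycle $\sum_l\nu_lu^l$, and $\nabla[\nu_l]=-(l+1)[\nu_{l+1}]$. So (L) excludes every nonzero eigenvalue of the residue, even locally.
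\end{remark}

\section{Local models and their resolutions}\label{sec:local}

In this section and the next, $X$ is as in \S\ref{sec:setup} and carries a system of local smoothings whose local models have the base change property.

\subsection{The deformation functors}\label{sec:functor}

Let $\Theta_\alpha$ be the sheaf of continuous $\hat R$-linear derivations of $\hV_\alpha$. \'Etale locally it is the completion of $\Theta_{\bV/S}$. The reductions of the $\Theta_\alpha$ glue to a coherent $S_2$ subsheaf $\Theta_0\subset\Der(\cO_X)$. The logarithm of an automorphism of the deformation $\hV_\alpha$ is a derivation which vanishes modulo $\m$. It therefore lies in $\m\Theta_\alpha$.

\begin{definition}\label{def:functor}
Let $A$ be an Artinian $\hat R$-algebra. An isomorphism between $\hV_\beta\otimes A$ and $\hV_\alpha\otimes A$ over $V_{\alpha\beta}$ is \emph{admissible} if it is the composite of the reduction of an isomorphism of formal deformations with $\exp(\theta)$, for a section $\theta$ of $\Theta_\alpha\otimes\mathfrak m_A$. The set $\Def(A)$ consists of the families of admissible isomorphisms satisfying the cocycle condition, modulo admissible automorphisms of the charts. The set $\Def^\omega(A)$ classifies such families together with a generator of the relative dualizing sheaf which lifts $\omega_0$.
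\end{definition}

The usual \v{C}ech arguments apply. Along a small extension with kernel $I$, obstructions for $\Def$ lie in $H^2(X,\Theta_0)\otimes I$, and $H^1(X,\Theta_0)\otimes I$ acts transitively on the lifts. Both functors have hulls in the sense of \cite{Sch}. The same arguments show that every affine open subset of $X$ carries a formal deformation locally isomorphic to the $\hV_\alpha$, unique up to isomorphism. We may therefore replace $\{V_\alpha\}$ by any finite affine open cover without changing the functors. For the same reason, local smoothings given on an \'etale cover yield a system in our sense.

\begin{remark}\label{rem:dictionary}
In the geometric cases of \cite{CLM}, the map $\bV\to S$ is log smooth, saturated and vertical on an open set $j:U\to\bV$ whose complement has relative codimension at least two. Then $\Theta_{\bV/S}$ is the direct image of the relative log tangent bundle of $U$, since both sheaves are reflexive and they agree in codimension one. The base change property says that this sheaf is flat and restricts to the corresponding direct image on the central fiber. This is what \cite[\S2.3]{CLM} requires of the sheaves ${}^k\mathcal G^{-1}_\alpha$. The admissible isomorphisms are the isomorphisms of log deformations. We do not need base change for polyvector fields of higher degree.
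\end{remark}

\subsection{Resolutions}\label{sec:resolutions}

From here to the end of \S\ref{sec:obstruction} we take $Q=\N$. We use two published theorems.

\begin{theorem}[{\cite[Theorem 1.1.11]{Tem}}]\label{thm:temkin}
Let $T$ be a quasi-excellent noetherian $\mathbb Q$-scheme and $T_0$ a closed subscheme. There is a sequence of blow-ups $T'\to T$, with centers over $T_0\cup T_{\mathrm{sing}}$, such that $T'$ is regular and the preimage of $T_0$ is a divisor with simple normal crossing support. It is compatible with pullback along regular morphisms.
\end{theorem}

\begin{theorem}[{special case of \cite[Theorem 1.10]{FFR}}]\label{thm:ffr}
Let $Y'$ be proper, log smooth and saturated over $\Spec\C[s]/(s^l)$, where the base has the log structure given by $1\mapsto s$. Then the relative log Hodge cohomology groups of $Y'$ are free and commute with base change, and the Hodge-to-de Rham spectral sequence degenerates at $E_1$.
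\end{theorem}

Let $\bV$ be one of our local models. It is normal and Gorenstein of dimension $d+1$. Let $\pi:\bW\to\bV$ be the resolution of $(\bV,V)$ given by Theorem \ref{thm:temkin}. It is an isomorphism outside $V$.

\begin{notation}\label{not:forms}
On $\bW$ we write
$$
Y=\operatorname{div}(q)=\sum_\nu m_\nu E_\nu,\qquad E=\sum_\nu E_\nu,\qquad\Gamma=Y-E.
$$
We put $\Omega^1=\Omega^1_{\bW}(\log E)/\cO_{\bW}\,d\log q$, which is locally free of rank $d$. For a divisor $G$ supported on $E$, the sheaves $\Omega^p(G)=\bigwedge^p\Omega^1\otimes\cO_{\bW}(G)$ form a complex with $\C[q]$-linear differential. We have $\Omega^d(\Gamma)=\omega_{\bW/S}$, and we set
$$
\cF=\Omega^{d-1}(\Gamma)=\mathcal Hom(\Omega^1,\omega_{\bW/S}).
$$
\end{notation}

Let $N$ be a common multiple of the $m_\nu$, and let $\rho:\bW'\to\bW$ be the normalization of the cover $s^N=q$. This is the fine and saturated base change, and it is log smooth and saturated over the $s$-line. Its relative log forms are the pullbacks of the $\Omega^p$. The eigenspace decomposition for the $N^{\text{th}}$ roots of unity is therefore
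\begin{equation}\label{eqn:root}
\rho_*\Omega^{*,\log}_{\bW'/\mathbb A^1}=\bigoplus_{a=0}^{N-1}s^a\,\Omega^*\big(\lfloor aY/N\rfloor\big).
\end{equation}
The summand with $a=N-1$ is $\Omega^*(\Gamma)$. This is how we apply Theorem \ref{thm:ffr} to $\Omega^*(\Gamma)$.

\begin{lemma}\label{lem:lift}
Every section $\theta$ of $\Theta_{\bV/S}$ lifts to a vector field on $\bW$ which is logarithmic along $E$.
\end{lemma}

\begin{proof}
The ring $\cO(\bV)[[\epsilon]]$ is excellent \cite{Va} and regular over $\cO(\bV)$. Its automorphism $\exp(\epsilon\theta)$ fixes $q$, so it lifts to the pullback of $\bW$ by Theorem \ref{thm:temkin}. Reduction modulo $\epsilon^2$ gives a vector field on $\bW$ lifting $\theta$. It kills $q$, so it is tangent to each $E_\nu$.
\end{proof}

\subsection{Two vanishing statements}

The first statement is of a known kind: it reflects the perversity of nearby cycles \cite{Sa}, and the complexes $\Omega^*(G)$ are studied from that point of view in \cite{CM}. We give a direct proof, modeled on the proof of Akizuki-Nakano vanishing in \cite{EV}.

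\begin{lemma}\label{lem:vanishing}
We have $R^i\pi_*\Omega^p(\Gamma)=0$ for $p+i>d$.
\end{lemma}

\begin{proof}
We begin with a global claim. Let $f:\overline{\bW}\to S$ be a flat projective morphism of relative dimension $d$ from a smooth scheme, whose central fiber has simple normal crossing support. We use Notation \ref{not:forms} on $\overline{\bW}$, and we shrink $S$ around $0$ freely. Let $\cL$ be a globally generated line bundle which is ample on the general fiber. We claim that
\begin{equation}\label{eqn:nakano}
R^if_*(\Omega^p(\Gamma)\otimes\cL)=0\qquad\text{for }p+i>d.
\end{equation}
This is clear for $d=0$. For $d>0$, choose a general $B\in|\cL|$, so that $E+B$ has simple normal crossings. We have the exact sequence
$$
0\to\Omega^p(\log B)(\Gamma)\to\Omega^p(\Gamma)\otimes\cL\to\Omega^p_B(\Gamma|_B)\otimes\cL\to0.
$$
By induction on $d$, it suffices to treat the first term. Formula \eqref{eqn:root} also holds with log poles along $B$. By Theorem \ref{thm:ffr} and the theorem on formal functions, $R^if_*\Omega^p(\log B)(\Gamma)$ is thus locally free near $0$. Its fiber at a general point $c$ is a Hodge graded piece of $H^{p+i}(\overline{\bW}_c\setminus B_c,\C)$. This group vanishes for $p+i>d$, because $\overline{\bW}_c\setminus B_c$ is affine of dimension $d$. The claim follows.

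Now embed $\bV$ as a dense open subset of a reduced scheme $\overline{\bV}$ projective over $S$. After blowing up a subscheme disjoint from $\bV$, we may assume that $\overline{\bV}$ is regular outside its central fiber. The resolution $\bar\pi:\overline{\bW}\to\overline{\bV}$ of Theorem \ref{thm:temkin} extends $\pi$ and is an isomorphism outside the central fiber. Apply \eqref{eqn:nakano} to the pullback of a sufficiently ample line bundle $\mathcal H$. By Serre vanishing, the globally generated sheaf $R^i\bar\pi_*\Omega^p(\Gamma)\otimes\mathcal H$ has no sections over a neighborhood of $0\in S$. So it vanishes there.
\end{proof}

At a general point of the double locus of $V$, the model $\bV$ is \'etale locally given by $xy=q^l$ for some $l\geq1$. Hence there is a closed set $Z\subset V$, of codimension at least two in $V$, outside which $\bV\to S$ is either smooth or of this form. The next lemma is where the $S_2$ condition enters.

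\begin{lemma}\label{lem:restriction}
For any such $Z$, the following hold.
\begin{enumerate}
\item On $\bV\setminus Z$, contraction identifies $\Theta_{\bV/S}\otimes\omega_{\bV/S}$ with $R\pi_*\cF$.
\item The restriction map $H^1(Y,\cF_0)\to H^1(Y\setminus\pi^{-1}Z,\cF_0)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $R\pi_*\Omega^1_{\bW}(\log E)$ is independent of the log resolution, among those which are isomorphisms outside $V$ \cite[Theorem 31.1]{MP}. So is $R\pi_*\cO_{\bW}$, and hence so is $R\pi_*\Omega^1$. Outside $Z$ we may compute it on a toric resolution, where $\Omega^1$ is trivial and $R\pi_*\cO=\cO$. Thus $R\pi_*\Omega^1$ is a vector bundle on $\bV\setminus Z$. Its dual is $\Theta_{\bV/S}$, since both are reflexive and they agree in codimension one. Grothendieck duality gives (1).

(2) Since $\Theta_{\bV/S}/q$ is $S_2$, the sheaf $\Theta_{\bV/S}$ has depth at least $3$ along $Z$. As $\bV$ is affine, (1) gives
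$$
H^1(\bW\setminus\pi^{-1}Z,\cF)=H^2_Z(\bV,\Theta_{\bV/S}\otimes\omega_{\bV/S})=0.
$$
By Lemma \ref{lem:vanishing} we have $H^2(\bW,\cF)=0$. So every class in $H^1(Y,\cF_0)$ lifts to $H^1(\bW,\cF)$, and the lift vanishes on $\bW\setminus\pi^{-1}Z$.
\end{proof}

\section{Unobstructedness of geometric smoothings}\label{sec:global}

Until \S\ref{sec:arcs} we keep $Q=\N$. We let $P\subset X$ be a closed set satisfying (i) or (ii) of Theorem \ref{thm:A}, outside which the local models have rational singularities. Thus $\pi_*\omega_{\bW/S}=\omega_{\bV/S}$ outside $P$.

We choose the cover $\{V_\alpha\}$ as follows. In case (i), each point of $P$ lies in exactly one chart. In case (ii), $V_1$ and $V_2$ are the complements of two hyperplane sections with no common point on $P$, and the other charts are disjoint from $P$. In both cases, \emph{no point of $P$ lies in three distinct charts}.

Fix $k\geq1$ and an element of $\Def^\omega(\C[q]/(q^k))$. Lift its gluing maps to isomorphisms $g_{\alpha\beta}$ of formal deformations, with $g_{\alpha\alpha}=\mathrm{id}$ and $g_{\beta\alpha}=g_{\alpha\beta}^{-1}$. Here $g_{\alpha\beta}$ carries functions and forms from the chart $\beta$ to the chart $\alpha$. Lift the volume form to generators $\omega_\alpha$ of the dualizing sheaves $\omega_{\hV_\alpha/S}$. Then
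\begin{equation}\label{eqn:defects}
g_{\alpha\beta}\,g_{\beta\gamma}=\exp(q^k\theta_{\alpha\beta\gamma})\,g_{\alpha\gamma},
\qquad
g_{\alpha\beta}\,\omega_\beta-\omega_\alpha=q^k\eta_{\alpha\beta},
\end{equation}
for sections $\theta_{\alpha\beta\gamma}$ of $\Theta_\alpha$ and $\eta_{\alpha\beta}$ of $\omega_{\hV_\alpha/S}$. Modulo $q$, the family $\theta$ is a cocycle, and $[\theta]\in H^2(X,\Theta_0)$ is the obstruction to lifting the gluing. It vanishes when two indices coincide. Therefore
\begin{equation}\label{eqn:away}
\theta_{\alpha\beta\gamma}\neq0\quad\Longrightarrow\quad V_{\alpha\beta\gamma}\cap P=\emptyset.
\end{equation}

\subsection{The resolved central fiber}

The ring $\cO(\hV_\alpha)$ is excellent \cite{Va}. Apply Theorem \ref{thm:temkin} to its spectrum and the subscheme $q=0$, and let $\pi:\bW_\alpha\to\hV_\alpha$ be the $q$-adic completion of the result. Completions of excellent rings, and \'etale maps of these affine formal schemes, give regular morphisms of spectra. So $\bW_\alpha$ is, \'etale locally over $V_\alpha$, the completion of one of the resolutions of \S\ref{sec:resolutions}. Notation \ref{not:forms} and the lemmas of \S\ref{sec:local} apply to it.

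For the same reason each $g_{\alpha\beta}$ lifts to the resolutions. The $\theta_{\alpha\beta\gamma}$ lift by Lemma \ref{lem:lift}, and we use the same letters for the lifts. Since $\pi$ is a sequence of blow-ups of ideals containing a power of $q$, lifts of isomorphisms are unique. Hence the first equation of \eqref{eqn:defects} also holds on the resolutions.

For a relative log vector field $\theta$, the automorphism $\exp(q^k\theta)$ acts trivially on the central fiber, on its log structure and on the sheaves $\Omega^p(G)/q$. So the central fibers of the $\bW_\alpha$ glue to a proper log smooth scheme $Y$, with a map $\pi:Y\to X$ and a complex $\Omega^*(\Gamma)_0$. The last two terms of this complex are $\cF_0$ and $\omega_Y$. By Lemma \ref{lem:vanishing},
\begin{equation}\label{eqn:GR}
R^{>0}\pi_*\omega_Y=0,\qquad\pi_*\omega_Y|_{V_\alpha}=(\pi_*\omega_{\bW_\alpha/S})/q.
\end{equation}
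The inclusions $\pi_*\omega_{\bW_\alpha/S}\subset\omega_{\hV_\alpha/S}$ induce a trace map $\pi_*\omega_Y\to\omega_X$.

\begin{lemma}\label{lem:degeneration}
The Hodge-to-de Rham spectral sequence of $\Omega^*(\Gamma)_0$ on $Y$ degenerates at $E_1$.
\end{lemma}

\begin{proof}
Let $Y'$ be the fine and saturated base change of $Y$ to $\C[s]/(s^N)$ along $q=s^N$. Theorem \ref{thm:ffr} applies to $Y'$. By \eqref{eqn:root}, the complex $\Omega^*(\Gamma)_0$ is an eigenspace of the direct image of its relative log de Rham complex.
\end{proof}

\begin{prop}\label{prop:descent}
There is a map $\tau:\pi_*\cF_0\to\Theta_0\otimes\omega_X$, generically inverse to contraction, such that $H^2(\tau)$ annihilates the kernel of $H^2(X,\pi_*\cF_0)\to H^2(Y,\cF_0)$.
\end{prop}

\begin{proof}
Choose a closed set $Z\subset X$ of codimension at least two whose preimage in each of finitely many local models covering $X$ is as in Lemma \ref{lem:restriction}. Let $j:X\setminus Z\to X$ be the inclusion. By part (1) of that lemma, restriction gives a morphism
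$$
R\pi_*\cF_0\to Rj_*j^*R\pi_*\cF_0=Rj_*j^*(\Theta_0\otimes\omega_X).
$$
The local identifications glue because they agree on a dense open set. As $\Theta_0$ is $S_2$, the morphism induces a map $\tau:\pi_*\cF_0\to\Theta_0\otimes\omega_X$ on $\mathcal H^0$. On $\mathcal H^1$ it is zero, by part (2). The kernel in question is the image of the Leray differential $d_2:H^0(X,R^1\pi_*\cF_0)\to H^2(X,\pi_*\cF_0)$. Naturality of $d_2$ gives $H^2(\tau)\circ d_2=0$.
\end{proof}

\subsection{A twisted \v{C}ech-de Rham complex}

We now write $E_\nu$ for the irreducible components of $Y_{\mathrm{red}}$. Choose a divisor $G\geq\Gamma$, with $G-\Gamma$ supported over $P$, such that every $\omega_\alpha$ pulls back to a section of $\Omega^d(G)$. Choose a finite affine open cover $\{U_i\}$ of $Y$ with $\pi(U_i)\subset V_{\alpha(i)}$. We write $g_{ij}$ for $g_{\alpha(i)\alpha(j)}$, and similarly for other cochains. Put
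$$
C^{p,r}(G)=\prod_{i_0<\dots<i_r}H^0\big(U_{i_0\cdots i_r},\ \Omega^p(G)/q^{k+1}\Omega^p(\Gamma)\big),
$$
where the sheaves are taken on $\bW_{\alpha(i_0)}$. For $c\in C^{p,r}(G)$, define $\partial c=(-1)^rdc$ and
\begin{align*}
(\delta c)_{i_0\cdots i_{r+1}}&=g_{i_0i_1}c_{i_1\cdots i_{r+1}}+\sum_{a=1}^{r+1}(-1)^ac_{i_0\cdots\widehat{i_a}\cdots i_{r+1}},\\
(hc)_{i_0\cdots i_{r+2}}&=(-1)^{r+1}q^k\,\theta_{i_0i_1i_2}\lrcorner\,g_{i_0i_2}c_{i_2\cdots i_{r+2}}.
\end{align*}

\begin{lemma}\label{lem:square}
The operator $D=\partial+\delta+h$ has square zero.
\end{lemma}

\begin{proof}
Clearly $\partial^2=0$ and $\partial\delta+\delta\partial=0$. By \eqref{eqn:away}, any term involving a nonzero $\theta$ is computed on a set where $G=\Gamma$, that is, in $\Omega^*(\Gamma)/q^{k+1}$. There $q^{2k}=0$, so $h^2=0$, and $\exp(q^k\theta)$ acts as the identity plus the Lie derivative $L_{q^k\theta}$. Thus
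$$
(\delta^2c)_{i_0\cdots i_{r+2}}=(g_{i_0i_1}g_{i_1i_2}-g_{i_0i_2})\,c_{i_2\cdots i_{r+2}}
=L_{q^k\theta_{i_0i_1i_2}}\,g_{i_0i_2}c_{i_2\cdots i_{r+2}}.
$$
By Cartan's formula this cancels $(\partial h+h\partial)c$. Finally, $\delta h+h\delta$ is $\pm q^k$ times the cup product with the coboundary of $\theta$ modulo $q$, which is zero.
\end{proof}

We denote the total complex by $C(G)$. It contains $C(\Gamma)$, which is a complex of free $\C[q]/(q^{k+1})$-modules. The reduction $C(\Gamma)_0\cong q^kC(\Gamma)$ is the ordinary \v{C}ech complex of $\Omega^*(\Gamma)_0$.

\begin{prop}\label{prop:injective}
The map
$$
\mathbb H^*(Y,\Omega^*(\Gamma)_0)=H^*(q^kC(\Gamma))\to H^*(C(G))
$$
is injective.
\end{prop}

\begin{proof}
The construction and Lemma \ref{lem:square} apply equally to the absolute forms $\Omega^*_{\bW}(\log E)$. Since $\theta\lrcorner\,d\log q=0$, the resulting differential anticommutes with $(-1)^rd\log q\,\wedge$. We obtain a sequence \eqref{eqn:GM} for $C(G)$. On each affine $U_i$, choose a log vector field $\xi_i$ of $\bW_{\alpha(i)}$ with $\xi_i(q)=q$. Lifting a relative form to the absolute form killed by $\xi_{i_0}\lrcorner$ defines a section $\sigma$. The corresponding connection $\nabla$ on $C(G)$ preserves each subcomplex defined by bounding the poles along the $E_\nu$.

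Let $G'$ be a divisor with coefficient $g$ along $E_\nu$, and consider the \v{C}ech complex of $\Omega^*(G')/\Omega^*(G'-E_\nu)$. If $x$ is a local equation of $E_\nu$, then $\xi=m_\nu^{-1}x\partial_x$ is a globally defined section of the log tangent bundle along $E_\nu$, and $\xi\lrcorner\,d\log q=1$. We may compute $\nabla$ on cohomology using $\xi$ in place of the $\xi_i$. It then becomes the Lie derivative $L_\xi$, which is the scalar $-g/m_\nu$.

The complex $C(\Gamma)_0$ has a finite filtration with such graded pieces, where $0\leq g\leq m_\nu-1$. So the eigenvalues of $\nabla$ on its cohomology lie in $(-1,0]$. By Lemma \ref{lem:resonance} and induction on the order, $C(\Gamma)$ is split. Then \eqref{eqn:split} shows that $H^*(q^kC(\Gamma))\to H^*(C(\Gamma))$ is injective.

The filtration by powers of $q$ shows that the eigenvalues on $H^*(C(\Gamma))$ lie in $(-1,k]$. On the other hand, $C(G)/C(\Gamma)$ has a finite filtration with graded pieces as above, where now $g\geq m_\nu$. The eigenvalues on its cohomology are therefore at most $-1$. The connecting map $H^*(C(G)/C(\Gamma))\to H^{*+1}(C(\Gamma))$ commutes with $\nabla$, so it is zero. Hence $H^*(C(\Gamma))\to H^*(C(G))$ is injective too.
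\end{proof}

\subsection{Vanishing of the obstruction}\label{sec:obstruction}

\begin{lemma}\label{lem:eta}
After changing the $\omega_\alpha$ by multiples of $q^k$, every $\eta_{\alpha\beta}$ pulls back to a section of $\Omega^d(\Gamma)$.
\end{lemma}

\begin{proof}
This is automatic on overlaps disjoint from $P$. So only $\eta_{12}$ in case (ii) needs attention. Let $M$ be the quotient of $H^0(V_{12},\omega_{\hV_1/S})$ by the sum of
$$
H^0(V_1,\omega_{\hV_1/S}),\qquad g_{12}H^0(V_2,\omega_{\hV_2/S}),\qquad H^0(V_{12},\pi_*\omega_{\bW_1/S}).
$$
It suffices to prove that $M=0$. As $M$ is killed by a power of $q$, it suffices to prove that $M=qM$.

Given a section $\zeta_{12}$ over $V_{12}$, put $\zeta_{21}=-g_{21}\zeta_{12}$, and $\zeta_{\alpha\beta}=0$ for all other pairs. The cochain
$$
z_{\alpha\beta\gamma}=g_{\alpha\beta}\zeta_{\beta\gamma}-\zeta_{\alpha\gamma}+\zeta_{\alpha\beta}
$$
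vanishes when two indices coincide. By the choice of cover, it takes values in $\pi_*\Omega^d(\Gamma)$. In $C(G)$ we have $D(q^k\zeta)=q^kz\in q^kC(\Gamma)$. By Proposition \ref{prop:injective}, the class of $z$ in $\mathbb H^{d+2}(Y,\Omega^*(\Gamma)_0)$ is zero. By Lemma \ref{lem:degeneration} and \eqref{eqn:GR}, so is its class in $H^2(Y,\omega_Y)=H^2(X,\pi_*\omega_Y)$.

Thus, modulo $q$, the cochain $z$ is the coboundary of a $1$-cochain $\zeta'$ of $\pi_*\omega_Y$. The image of $\zeta-\zeta'$ in $\omega_X$ is a cocycle. It is a coboundary, since $H^1(X,\omega_X)=H^1(X,\cO_X)=0$. By \eqref{eqn:GR}, its component on $V_{12}$ shows that the class of $\zeta_{12}$ lies in $qM$.
\end{proof}

\begin{prop}\label{prop:curvilinear}
For every $k\geq1$, both $\Def$ and $\Def^\omega$ take the map $\C[q]/(q^{k+1})\to\C[q]/(q^k)$ to a surjection.
\end{prop}

\begin{proof}
Start with an element of $\Def^\omega(\C[q]/(q^k))$, and choose the $\omega_\alpha$ as in Lemma \ref{lem:eta}. They define an element $\omega\in C^{d,0}(G)$, and \eqref{eqn:defects} gives
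$$
D\omega=q^k(\eta-\theta\lrcorner\,\omega)\in q^kC(\Gamma).
$$
By Proposition \ref{prop:injective}, the class of $\eta-\theta\lrcorner\,\omega$ in $\mathbb H^{d+1}(Y,\Omega^*(\Gamma)_0)$ is zero. This cocycle involves only forms of degree at least $d-1$. By Lemma \ref{lem:degeneration}, its leading term $\theta\lrcorner\,\omega$ has class zero in $H^2(Y,\cF_0)$. That term is the pullback of a cocycle of $\pi_*\cF_0$ on the cover $\{V_\alpha\}$, whose image under $\tau$ is $\theta\otimes\omega_0$. Proposition \ref{prop:descent} gives $[\theta]=0$ in $H^2(X,\Theta_0)$. So the gluing lifts to $\C[q]/(q^{k+1})$.

Now take any such lift, and repeat the construction with $g_{\alpha\beta}$ lifting its gluing maps. This time $\theta\equiv0$ modulo $q$, so $D\omega=q^k\eta$. The same argument shows that $\eta$ has class zero in $H^1(Y,\omega_Y)=H^1(X,\pi_*\omega_Y)$. Applying the trace, we see that $\eta$ is a coboundary of $\omega_X$. So the $\omega_\alpha$ can be changed by multiples of $q^k$ to agree modulo $q^{k+1}$.

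This proves the statement for $\Def^\omega$. The second step also shows, by induction on $k$, that every element of $\Def(\C[q]/(q^k))$ admits a volume form. The statement for $\Def$ follows.
\end{proof}

\subsection{From arcs to the whole base}\label{sec:arcs}

We return to an arbitrary monoid $Q$.

\begin{theorem}\label{thm:global}
Under the hypotheses of Theorem \ref{thm:A}, the hulls of $\Def$ and $\Def^\omega$ are power series rings over $\hat R$. Moreover, $X$ is the central fiber of a proper flat holomorphic family over a disc whose other fibers are smooth.
\end{theorem}

\begin{proof}
Pull the system back along an arc $n$. A local model $\bV$ becomes a local model $\bV_n$ over $\mathbb A^1$. Consider the natural map
$$
\Theta_{\bV/S}\otimes_R\C[q]\to\Theta_{\bV_n/\mathbb A^1}.
$$
Both sheaves are $q$-torsion-free. The map is an isomorphism for $q\neq0$, and it is injective modulo $q$. So it is an isomorphism. Hence $\bV_n$ has the base change property, and the functors of the new system are the restrictions of $\Def$ and $\Def^\omega$ to $\C[[q]]$-algebras.

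Near a semi-log canonical point of $V$, the pair $(\bV_n,V)$ is log canonical by inversion of adjunction \cite{Kaw}. Since $V$ is Cartier with smooth complement, $\bV_n$ has canonical, hence rational, singularities there. Thus Proposition \ref{prop:curvilinear} applies to every arc. If $Q=\N$, we use only the arc $n=1$, and the smaller choice of $P$ is enough.

Write the hull of either functor as $\hat R[[x_1,\dots,x_e]]/J$, with $J\subset\m+(x)^2$. Let $J_n\subset\C[[q,x]]$ be the ideal generated by the image of $J$. The hull is smooth over the functor. So by Proposition \ref{prop:curvilinear}, every zero $x(q)\in(q\C[[q]])^e$ of $J_n$ modulo $q^k$ extends to a formal zero. Starting from $k=1$, we find a zero modulo $q^2$, which forces $J_n\subset(q,x)^2$. Then $x=aq$ is a zero modulo $q^2$ for every $a\in\C^e$, and it extends to a formal zero. The lowest homogeneous part of a nonzero element of $J_n$ would vanish at $(1,a)$ for all $a$, which is impossible. So $J_n=0$.

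A nonzero element of $\hat R$ has nonzero image under some arc: choose $n$ so that it takes its minimum only once on the exponents which occur. Therefore $J=0$.

For the last statement we approximate as in \cite{RS,FFR}. Restrict a formal deformation over $\hat R$ to an arc. The Fitting ideal defining its non-smooth locus contains some $q^l$, because this holds in each local model. The Grauert-Douady versal family and Artin approximation give a holomorphic deformation of $X$ which agrees with ours modulo $q^{l+1}$. By Nakayama's lemma its Fitting ideal also contains $q^l$ near $X$. So the nearby fibers are smooth.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{thm:A}, suppose that the direct images of log polyvector fields and log forms satisfy the axioms of \cite[\S2]{CLM}. Then \eqref{eqn:MC} has a compatible system of solutions over the rings ${}^kR$, whether or not \textup{(H)} and \textup{(L)} hold.
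\end{corollary}

\begin{proof}
By \cite[Propositions 5.9 and 5.10]{CLM}, solvability does not depend on the gluing morphisms and operators chosen in the construction of $PV^{*,*}(X)$. Choose those induced by a formal deformation with a volume form, given by Theorem \ref{thm:global}. Then $\mathfrak l=\mathfrak y=0$, and $\varphi=0$ is a solution.
\end{proof}

This corollary makes no claim about the extended directions, which are the subject of Theorem \ref{thm:abstract}.

\section{Examples}\label{sec:examples}

In this section $Q=\N$.

\subsection{Non-toroidal local models}

Let $\Sigma$ be the del Pezzo surface of degree $5$, polarized by $\cO(1)=\omega_\Sigma^{-1}$, and let $\bV\subset\mathbb A^6$ be its affine cone. This is a rational Gorenstein singularity. It is not toric, since $\Sigma$ has no vector fields. Let $\Pi\subset\Sigma$ be either a pentagon of lines, which lies in $|\cO(1)|$, or the union of all ten lines, which lies in $|\cO(2)|$. In both cases $\Pi$ has simple normal crossings. Its equation is a function $q$ on $\bV$, and $q:\bV\to\mathbb A^1$ is a local model.

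\begin{lemma}\label{lem:dP}
Both models have the base change property. For the ten lines, the log de Rham complex violates \textup{(L)}.
\end{lemma}

\begin{proof}
Away from the vertex, $\Theta_{\bV/S}$ is the pullback of $\cT=T_\Sigma(-\log\Pi)$. So we must show that $H^1(\cT(l))=0$ for all $l\in\mathbb Z$. The sheaf $T_\Sigma$ has no cohomology, and neither has the normal bundle $\cO_{\mathbb P^1}(-1)$ of a line. Hence $H^*(\cT)=0$.

For the pentagon, $\cT^\vee\cong\cT$, so Serre duality pairs the twists $l$ and $-1-l$. In particular $H^2(\cT(-1))=0$. Thus $\cT$ is $1$-regular, and $H^1(\cT(l))=0$ for $l\geq0$. Duality gives the remaining twists.

For the ten lines, $\cT(1)=\Omega^1_\Sigma(\log\Pi)$, so Serre duality pairs the twists $l$ and $-l$. The lines span the Picard group, so the residue sequence gives $H^1(\cT(1))=0$. Thus $\cT$ is $2$-regular, and again $H^1(\cT(l))=0$ for $l\geq0$, and hence for all $l$.

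In the second case $q$ has weight $2$ for the cone action, and the generator of $\omega_{\bV/S}$ has weight $-1$. The relative log $1$-forms of weight $-1$ form the space $H^0(\cT)=0$. So this generator has a nonzero class in the local log de Rham cohomology at the vertex. The residue is the Lie derivative along half the Euler field, and it acts on this class by $-1/2$. By Remark \ref{rem:nilpotent}, (L) fails.
\end{proof}

\begin{example}
Let $F$ be a quadric cutting out the ten lines, and let $F'$ be a general quadric on $\mathbb P^6$. On the projective cone over $\Sigma$, consider the pencil $F=qF'$. Its central fiber $X_2$ is a union of ten planes through a point and has trivial dualizing sheaf. The pencil induces a system of local smoothings of $X_2$. At the vertex the local model is that of Lemma \ref{lem:dP}. Elsewhere it is smooth, or of the toroidal form $xy=q$ or $xy=qz$. All these models have rational singularities and the base change property.

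Theorem \ref{thm:A} therefore applies to $X_2\times M$ for every abelian variety $M$. If $\dim M>0$, the obstruction space is nonzero, as it contains $H^2(X_2,\cO_{X_2})\otimes H^0(M,T_M)$.
\end{example}

\subsection{Degeneracy alone is not sufficient}

Let $X=\{F=0\}\subset\mathbb P^4$ be a general quintic containing a plane. It has $16$ nodes $p_i$, which form the complete intersection of two quartics in that plane. Plane quintics form a space of dimension $21$, and those through the nodes form a subspace of dimension at least $6$. Fix a linear form $\ell$ vanishing at no node. The map
$$
H^0(\mathbb P^4,\cO(5))\to\C^{16},\qquad F'\mapsto\big((F'/\ell^5)(p_i)\big)_i,
$$
then has rank at most $15$. Choose $(\lambda_i)\in(\C^*)^{16}$ outside its image.

Cover $X$ so that each node lies in only one chart and each chart contains at most one node. Take the local model $F/\ell^5=\lambda_iq$ near $p_i$, and the trivial model on the other charts. The overlaps are smooth, so this is a system of local smoothings.

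We also obtain deformation data in the sense of \cite[\S2]{CLM}, using a Stein cover of the same kind. On the total space of each model, take the relative log polyvector fields and the total log forms outside the node. Extend them by direct image, and \emph{then} reduce modulo $q^{k+1}$. The extended sheaves are torsion-free, so their reductions are flat. The Euler field of a node splits the sequence relating total and relative forms. On overlaps the patching data are those of smooth families.

\begin{prop}\label{prop:quintic}
These data satisfy \textup{(H)}, but \eqref{eqn:MC} has no solution over $\C[q]/(q^2)$. The system of local smoothings satisfies all the hypotheses of Theorem \ref{thm:A} except the $S_2$ condition, and it does not glue modulo $q^2$.
\end{prop}

\begin{proof}
Let $\Omega^{[*]}_X$ be the complex of reflexive forms. Near a node, the Koszul complex of $dq$ is a free resolution of $\Omega^p_{\bV/S}$ of length $p$, for $p\leq3$. So this sheaf has depth at least $4-p$. It follows that ${}^0\cK^p_\parallel\subset\Omega_X^{[p]}$ is an equality for $p=0,1$. It is also an equality for $p=3$, where the extended sheaf is invertible. We get an exact sequence
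$$
0\to{}^0\cK^*_\parallel\to\Omega^{[*]}_X\to\mathcal S[-2]\to0,
$$
with $\mathcal S$ supported at the nodes.

Nodes are toric singularities. Hence $\Omega^{[*]}_X$ resolves the constant sheaf in the analytic topology \cite[\S13]{Da}, and its spectral sequence degenerates \cite[Theorem 1.4]{FFR}. By the first fact, $\mathbb H^2(\Omega^{[*]}_X)\to H^0(\mathcal S)$ is zero. By the second, global reflexive $2$-forms are closed, so $H^0(\Omega^{[2]}_X)\to H^0(\mathcal S)$ is zero too. Passing from $\Omega^{[*]}_X$ to ${}^0\cK^*_\parallel$ thus raises the total dimensions of both Hodge and de Rham cohomology by $h^0(\mathcal S)$. This proves (H).

Since $H^2(X,\cO_X)=H^1(X,\cO_X(1))=0$, every first-order deformation of $X$ has the form $F=qF'$ for a quintic $F'$. Its class at $p_i$ is $(F'/\ell^5)(p_i)$. By the choice of the $\lambda_i$, the local smoothings do not glue modulo $q^2$. The sheaves $\Theta_{\bV/S}$ are flat and their reductions inject into $\Der(\cO_V)$, as always for $Q=\N$, and $P$ is empty.

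Finally, suppose that \eqref{eqn:MC} had a solution modulo $q^2$. At $t=0$, its component $\psi\in{}^1PV^{-1,1}$ would satisfy $\bar\partial\psi+\mathfrak l=0$. By \cite[Proposition 5.14]{CLM}, it would produce such a gluing.
\end{proof}

By Theorem \ref{thm:abstract}, the residue in this example has a resonance.

\end{document}
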